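\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sweak}{\mathcal{S}_{weak}}
\newcommand{\eps}{\varepsilon}
\newcommand{\te}{\tilde\eta}
\newcommand{\tq}{\tilde q}
\newcommand{\step}[1]{\vskip0.3cm\noindent{\bf #1}}

\title{A short proof of sharp $a$-contraction for small extremal shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Golding, Krupa and Vasseur proved that a small extremal shock of a 1-d system of conservation laws is $a$-contractive under large perturbations, with a weight whose variation is proportional to the strength of the shock. We give a short, self-contained proof of their theorem. We maximize the dissipation functional over a compact family of shocks. Extremality keeps the maximum off the boundary of this family, and Rolle's theorem in the entropy variables shows that an interior maximum is the reference shock, where the functional vanishes. The argument requires no upper bound on the variation of the weight.
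\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the stability of shocks for a system of $n\ge2$ conservation laws,
\begin{equation}\label{cl}
u_t+f(u)_x=0,\qquad t>0,\ x\in\R .
\end{equation}
The unknown ranges over a bounded convex set $\V_0\subset\R^n$ with interior $\V$. The system has a strictly convex entropy $\eta$ with flux $q$, and for this one pair we impose
\begin{equation}\label{entropy}
\eta(u)_t+q(u)_x\le0
\end{equation}
in the sense of distributions. The eigenvalues of $f'$ are $\lambda_1\le\dots\le\lambda_n$. Our hypotheses, listed in Assumption \ref{assum}, are those of \cite{GKV}. They hold for the isentropic and the full Euler equations (see \cite{LV}).

\begin{definition}[Strong Trace Property]\label{def:trace}
A function $u\in L^\infty(\R^+\times\R;\V_0)$ has strong traces if to each Lipschitz curve $h$ correspond $u_-,u_+\in L^\infty(\R^+;\V_0)$ with
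\[
\lim_{k\to\infty}\int_0^T\sup_{0<y<1/k}|u(t,h(t)\pm y)-u_\pm(t)|\,dt=0\qquad\text{for all }T>0 .
\]
\end{definition}

Let $\Sweak$ be the class of weak solutions of \eqref{cl}, \eqref{entropy} with strong traces. For $u\in\V_0$ and $v\in\V$, the relative entropy and its flux are
\[
\eta(u|v)=\eta(u)-\eta(v)-\nabla\eta(v)\cdot(u-v),\qquad
q(u;v)=q(u)-q(v)-\nabla\eta(v)\cdot(f(u)-f(v)).
\]
Given weights $a_1,a_2>0$ and a shift $h$, the distance from $u\in\Sweak$ to a shock $(u_L,u_R)$ is measured by
\[
E_t(u)=a_1\int_{-\infty}^{h(t)}\eta(u(t,x)|u_L)\,dx+a_2\int_{h(t)}^\infty\eta(u(t,x)|u_R)\,dx .
\]
The shock is called $a$-contractive if, for each $u$, some shift makes $E_t(u)$ non-increasing. By \eqref{entropy}, the time derivative of $E_t(u)$ is at most the left side of \eqref{diss} below. We prove the following.

\begin{theorem}\label{thm}
Let Assumption \ref{assum} hold and let $d\in\V$. There are constants $\alpha_1<\alpha_n$ and $\hat\lambda,C_*,\eps>0$ with the following property. Let $(u_L,u_R)$ be a $1$-shock or an $n$-shock with $|u_L-d|+|u_R-d|\le\eps$, set $s_0=|u_L-u_R|$, and let $a_1,a_2>0$ satisfy
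\begin{equation}\label{weights}
\frac{a_1}{a_2}\ge1+C_*s_0\quad\text{for a $1$-shock},\qquad
\frac{a_2}{a_1}\ge1+C_*s_0\quad\text{for an $n$-shock}.
\end{equation}
Then for all $u\in\Sweak$, $\bar t\ge0$ and $x_0\in\R$ there is a Lipschitz function $h\colon[\bar t,\infty)\to\R$ with $h(\bar t)=x_0$ such that, for almost every $t\ge\bar t$, the traces of $u$ along $h$ satisfy
\begin{equation}\label{diss}
a_2\big[q(u_+;u_R)-\dot h\,\eta(u_+|u_R)\big]-a_1\big[q(u_-;u_L)-\dot h\,\eta(u_-|u_L)\big]\le0,
\end{equation}
and the speed satisfies
\begin{align}
-\frac{\hat\lambda}{2}\le\dot h\le\alpha_1<\inf_{B_{2\eps}(d)}\lambda_2&\qquad\text{for a $1$-shock},\label{speed1}\\
\sup_{B_{2\eps}(d)}\lambda_{n-1}<\alpha_n\le\dot h\le\frac{\hat\lambda}{2}&\qquad\text{for an $n$-shock}.\label{speedn}
\end{align}
\end{theorem}

This contains the main theorem of Golding, Krupa and Vasseur \cite[Theorem 1]{GKV}. Their ranges are $1+C_1s_0/2\le a_1/a_2\le1+2C_1s_0$ for $1$-shocks and $1-2C_1s_0\le a_1/a_2\le1-C_1s_0/2$ for $n$-shocks. With $C_1=2C_*$, each implies \eqref{weights}.

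\vskip0.3cm
The relative entropy method is due to Dafermos \cite{Daf79} and DiPerna \cite{DiP79}. Shifts were used to stabilize shocks in \cite{Leger} for scalar laws and in \cite{LV} for systems. Contraction with equal weights fails for most systems \cite{SV}. It is restored for extremal shocks if the weights are far enough apart \cite{Vas,KV}, and Kang and Vasseur \cite{KV} reduced the property to pointwise inequalities in state space. The contribution of \cite{GKV} is that a variation of order $s_0$ suffices. This allows the estimate to be summed over the fronts of a $BV$ solution, as is done in \cite{CKV}. Later, Faile \cite{Faile} used the tools of \cite{GKV} to obtain local criteria for intermediate families, and Chen, Faile and Krupa \cite{CFK} obtained a quantitative dissipation rate through a finer construction.

The proof in \cite{GKV} has two stages. The first shows that the dissipation at a point of continuity is at most $-Ks_0^3$, using curvature estimates for a convex set $\Pi$ of states. The second treats jumps. It divides $\Pi$ into regions on several length scales and handles them separately, by Hessian and third derivative bounds and by an ODE comparison.

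We replace both stages by one maximum argument. From \cite{GKV} we take the idea of maximizing along the shock curve, and the formula for the gradient of the resulting function; both are derived again below. The new points are that the maximum cannot lie over $\partial\Pi$ (Lemma \ref{lem:boundary}), and that the critical point equations have only one solution in all of $\Pi$ (Lemma \ref{lem:rigid}). No decomposition of $\Pi$, curvature bound or estimate on higher derivatives of the dissipation is needed. The method gives the sign of the dissipation, which is all that Theorem \ref{thm} requires. We do not recover the auxiliary rate $-Ks_0^3$ or the rate of \cite{CFK}.

\section{Proof Outline}\label{sec:outline}

A reflection exchanges $1$-shocks and $n$-shocks, so we work with a $1$-shock $(u_L,u_R)$. Put $a=a_1/a_2$. We will take $C_*=1/\eps$, so that there is only one small parameter. Our standing hypothesis is then
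\begin{equation}\label{standing}
|u_L-d|+|u_R-d|\le\eps,\qquad 0<s_0\le\eps(a-1).
\end{equation}
In particular $s_0\le\eps$ and $a>1$. As in \cite{KV,GKV}, define
\[
\te(u)=a\,\eta(u|u_L)-\eta(u|u_R),\qquad \tq(u)=a\,q(u;u_L)-q(u;u_R),\qquad \Pi=\{u\in\V_0:\te(u)\le0\},
\]
and
\[
D(u_-,u_+,\sigma)=q(u_+;u_R)-\sigma\eta(u_+|u_R)-a\big[q(u_-;u_L)-\sigma\eta(u_-|u_L)\big].
\]
Inequality \eqref{diss} reads $D(u_-,u_+,\dot h)\le0$. For $0\le s<s_u$, let $(u,S_u(s),\sigma_u(s))$ be the $1$-shock with left state $u$ and strength $s$, and set
\[
F(u,s)=D(u,S_u(s),\sigma_u(s)).
\]
The case of no jump is included, since $F(u,0)=\lambda_1(u)\te(u)-\tq(u)$.

\begin{proposition}\label{prop}
If \eqref{standing} holds with $\eps$ small enough, then $F(u,s)\le0$ for all $u\in\Pi$ and $0\le s<s_u$.
\end{proposition}

Section \ref{sec:prelim} states the hypotheses and two elementary lemmas. Section \ref{sec:thm} deduces Theorem \ref{thm} from Proposition \ref{prop}, and Section \ref{sec:prop} proves the proposition. We use the following conventions.
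\begin{itemize}
\item The positive constants $c,K$, the constants in $O(\cdot)$, and all smallness thresholds for $\eps$ depend only on the system and on $d$. They do not depend on $\eps$, $a$, $u_L$ or $u_R$.
\item $B\subset\V$ is a fixed closed ball centered at $d$.
\item The entropy variables are $w_L=\nabla\eta(u_L)$, $w_R=\nabla\eta(u_R)$ and $w_\pm=\nabla\eta(u_\pm)$.
\end{itemize}

\section{Assumptions and preliminaries}\label{sec:prelim}

An \emph{entropic discontinuity} is a triple $(u_-,u_+,\sigma)$ with $u_-\ne u_+$ in $\V_0$ and
\begin{equation}\label{RH}
f(u_+)-f(u_-)=\sigma(u_+-u_-),\qquad q(u_+)-q(u_-)\le\sigma\big(\eta(u_+)-\eta(u_-)\big).
\end{equation}

\begin{assumption}\label{assum}
The functions $f,\eta,q$ are continuous and bounded on $\V_0$, with $f\in C^4(\V)$ and $\eta,q\in C^3(\V)$. In addition:
\begin{itemize}
\item[(A1)] On $\V$, $\nabla^2\eta$ is positive definite and $\nabla q=\nabla\eta\,f'$.
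\item[(A2)] On $\V$, $f'$ is diagonalizable, $\lambda_1<\lambda_2$, and $\nabla\lambda_1\cdot r_1\ne0$ for a unit eigenvector $r_1$ belonging to $\lambda_1$.
\item[(A3)] For $u\in\V$, the local $1$-shock curve continues to a $C^1$ curve $s\mapsto(S_u(s),\sigma_u(s))\in\V\times\R$, $0\le s<s_u$, with $|S_u(s)-u|=s$. For $s>0$ it satisfies $\dot\sigma_u(s)<0$ and $\frac{d}{ds}\eta(u|S_u(s))>0$.
\item[(A4)] Every entropic discontinuity with $u_+\in\V$ has $\sigma>\lambda_1(u_+)$.
\item[(A5)] Every entropic discontinuity with $u_-$ in a fixed neighborhood of $d$ and $\sigma\le\lambda_1(u_-)$ has the form $(u_-,S_{u_-}(s),\sigma_{u_-}(s))$.
\item[(A6)] Conditions (A2)--(A5) also hold for the reflected system, with fluxes $-f$ and $-q$.
\end{itemize}
\end{assumption}

This regroups \cite[Assumption 1]{GKV}, with (A6) collecting the conditions on the $n$-th family. We omit the global bound on $\lambda_1,\lambda_n$ assumed there, which we do not need. Boundedness of $f,\eta,q$ is automatic when $\V_0$ is closed, and is also used in \cite[Section 4]{GKV}.

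\vskip0.2cm
We recall four classical facts. First,
\begin{equation}\label{quad}
\eta(u|v)\ge c|u-v|^2\quad(u\in\V_0,\ v\in B),\qquad \eta(u|v)\le K|u-v|^2\quad(u,v\in B).
\end{equation}
For $u$ in a ball slightly larger than $B$ this is Taylor's formula. The lower bound extends to the bounded set $\V_0$ because the convex function $\eta(\cdot|v)$ increases along rays from $v$.

Second, differentiating $\nabla q=\nabla\eta\,f'$ shows that $\nabla^2\eta\,f'$ is symmetric. So $f'$ is self-adjoint for the inner product $\nabla^2\eta$, and since $\lambda_1$ is its least eigenvalue,
\begin{equation}\label{extremal}
v\cdot\nabla^2\eta(u)\big(f'(u)-\lambda_1(u)I\big)v\ge0\qquad(u\in\V,\ v\in\R^n).
\end{equation}

Third, orient $r_1$ so that $\nabla\lambda_1\cdot r_1<0$. For $(u,s)$ near $(d,0)$, the local shock curve (see \cite[Section 8.2]{DafBook}) satisfies
\begin{equation}\label{lax}
S_u(s)=u+s\,r(u,s),\qquad r(u,0)=r_1(u),\qquad \sigma_u(0)=\lambda_1(u),\qquad \dot\sigma_u(0)=\tfrac12\nabla\lambda_1(u)\cdot r_1(u)<0,
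\end{equation}
with $r(u,s)$ and $\sigma_u(s)$ of class $C^2$ in $(u,s)$. This is the implicit function theorem applied to the equations $\int_0^1f'(u+\theta sr)\,r\,d\theta=\sigma r$ and $|r|=1$.

Fourth, the definitions give, for $u\in\V_0$ and $v,b\in\V$,
\begin{equation}\label{three}
\begin{aligned}
\eta(u|b)&=\eta(u|v)+\eta(v|b)+(\nabla\eta(v)-\nabla\eta(b))\cdot(u-v),\\
q(u;b)&=q(u;v)+q(v;b)+(\nabla\eta(v)-\nabla\eta(b))\cdot(f(u)-f(v)).
\end{aligned}
\end{equation}

\vskip0.2cm
\noindent\underline{\bf Structural Lemmas}
\vskip0.2cm
Observe that $\nabla^2\te=(a-1)\nabla^2\eta$, that $\nabla\tq=\nabla\te\,f'$, and that $\te(u_L)<0$.

\begin{lemma}\label{lem:local}
For small $\eps$, the set $\Pi$ is compact and lies in $B_{K\eps}(d)\subset B$. Moreover $|\tq|\le K(a-1)$ on $\V_0$, and $\te\ge c(a-1)$ on $\V_0\setminus B$.
\end{lemma}

\begin{proof}
By \eqref{three} with $v=u_L$ and $b=u_R$,
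\[
\te(u)=(a-1)\eta(u|u_L)+O\big(s_0^2+s_0|u-u_L|\big),\qquad \tq(u)=(a-1)q(u;u_L)+O(s_0).
\]
The bound on $\tq$ follows from \eqref{standing}. By \eqref{standing}, \eqref{quad} and Young's inequality,
\[
\te(u)\ge(a-1)\big(c|u-u_L|^2-K\eps^2\big),
\]
which gives the other statements.
\end{proof}

The next identity is the only formula for $D$ that we need. For fixed $u_-$ it is a form of Lax's formula for the entropy lost along a shock curve (see \cite[Lemma 3]{LV}). It also contains the gradient formula of \cite[Section 6]{GKV}.

\begin{lemma}\label{lem:dD}
Along any $C^1$ family of triples $(u_-,u_+,\sigma)\in\V\times\V\times\R$ with $f(u_+)-f(u_-)=\sigma(u_+-u_-)$,
\begin{equation}\label{dD}
dD=\big[w_+-w_R-a(w_--w_L)\big]\cdot\big(f'(u_-)-\sigma I\big)\,du_-+\big[\te(u_-)+\eta(u_-|u_+)\big]\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Since $\nabla q=\nabla\eta\,f'$,
\begin{align*}
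dD={}&(w_+-w_R)\cdot(f'(u_+)-\sigma I)\,du_+-a(w_--w_L)\cdot(f'(u_-)-\sigma I)\,du_-\\
&+\big[a\,\eta(u_-|u_L)-\eta(u_+|u_R)\big]\,d\sigma .
\end{align*}
The jump relation gives $(f'(u_+)-\sigma I)\,du_+=(f'(u_-)-\sigma I)\,du_-+(u_+-u_-)\,d\sigma$. Substitute this in the first term, and note that by \eqref{three},
\[
(w_+-w_R)\cdot(u_+-u_-)-\eta(u_+|u_R)=\eta(u_-|u_+)-\eta(u_-|u_R).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{sec:thm}

Here we assume Proposition \ref{prop}. The argument follows the scheme of \cite{LV}, \cite{Krupa} and \cite[Section 4]{GKV}, but we drive the shift by a velocity with only two values. Steps 1 to 4 treat $1$-shocks.

\step{Step 1: The constants.}
Let $3\gamma$ be the smaller of $\lambda_2(d)-\lambda_1(d)$ and $\lambda_n(d)-\lambda_{n-1}(d)$. Set $\alpha_1=\lambda_1(d)+\gamma$ and $\alpha_n=\lambda_n(d)-\gamma$, so that $\alpha_1<\alpha_n$. By Lemma \ref{lem:local} and the continuity of the eigenvalues, for small $\eps$ the set $\Pi$ lies in the neighborhood of (A5), and
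\begin{equation}\label{alpha}
\max_\Pi\lambda_1\le\alpha_1<\inf_{B_{2\eps}(d)}\lambda_2 .
\end{equation}
With $C_*=1/\eps$, the hypotheses of the theorem give \eqref{standing}.

\step{Step 2: States outside $\Pi$.}

\begin{lemma}\label{lem:ext}
There is $\Lambda>|\alpha_1|$, depending only on the system and $d$, such that $\tq+\Lambda\te\ge0$ on $\V_0\setminus\Pi$.
\end{lemma}

\begin{proof}
On $\V_0\setminus B$ this follows from Lemma \ref{lem:local}. Let $p$ minimize $\te$ on $\Pi$. Since $\te(p)<0$, the point $p$ is interior to $\Pi$ and $\nabla\te(p)=0$. Hence $\nabla\te(u)=(a-1)(\nabla\eta(u)-\nabla\eta(p))$, and for $u\in B$,
\[
\nabla(\tq+\Lambda\te)(u)\cdot(u-p)=\nabla\te(u)\cdot\big(f'(u)+\Lambda I\big)(u-p)\ge(a-1)(c\Lambda-K)|u-p|^2 .
\]
So for large $\Lambda$, the function $\tq+\Lambda\te$ is non-decreasing in $B$ along rays from $p$. If $u\in B\setminus\Pi$, the segment from $p$ to $u$ contains a point $\bar u$ with $\te(\bar u)=0$. Proposition \ref{prop} then gives
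\[
(\tq+\Lambda\te)(u)\ge\tq(\bar u)=-F(\bar u,0)\ge0.\qedhere
\]
\end{proof}

\step{Step 3: The shift.}

\begin{lemma}\label{lem:shift}
Given $u\in\Sweak$, $\bar t$ and $x_0$, there is a Lipschitz function $h$ with $h(\bar t)=x_0$ such that, for almost every $t\ge\bar t$:
\begin{itemize}
\item[(i)] $-\Lambda\le\dot h\le\alpha_1$;
\item[(ii)] $\dot h=\alpha_1$ if $\te(u_-)$ and $\te(u_+)$ are both negative, and $\dot h=-\Lambda$ if both are positive;
\item[(iii)] \eqref{RH} holds with $\sigma=\dot h$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $V=\alpha_1$ on $\Pi$ and $V=-\Lambda$ on $\V_0\setminus\Pi$. As in \cite{LV}, solve
\[
\dot h_k(t)=k\int_0^{1/k}V\big(u(t,h_k(t)+y)\big)\,dy,\qquad h_k(\bar t)=x_0 .
\]
This is possible because the right side is bounded, measurable in $t$ and Lipschitz in $h_k$. We have $-\Lambda\le\dot h_k\le\alpha_1$. Along a subsequence, $h_k\to h$ locally uniformly and $\dot h_k\to\dot h$ weakly-$*$ in $L^\infty$. This gives (i).

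The suprema in Definition \ref{def:trace} decrease with $k$, so they tend to $0$ for almost every $t$. At such a time, if $\te(u_-)$ and $\te(u_+)$ are both negative, then $V(u(t,\cdot))=\alpha_1$ almost everywhere near $h(t)$. Hence $\dot h_k(t)=\alpha_1$ for large $k$. By dominated convergence, the weak limit $\dot h$ equals $\alpha_1$ almost everywhere on this set of times. The other half of (ii) is proved in the same way.

Statement (iii) holds along every Lipschitz curve \cite[Lemma 6]{LV}. To see it, test \eqref{cl} and \eqref{entropy} with $\varphi(t)(1-k|x-h(t)|)_+$, where $0\le\varphi\in C_c^\infty(\bar t,\infty)$, and let $k\to\infty$ using the strong traces.
\end{proof}

By (i) and \eqref{alpha}, the bounds \eqref{speed1} hold for any $\hat\lambda\ge2\Lambda$.

\step{Step 4: The dissipation inequality.}
Fix a time at which (i)--(iii) hold, and write $\sigma=\dot h(t)$ and $D=D(u_-,u_+,\sigma)$. By \eqref{RH},
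\[
q(u_+;b)-\sigma\eta(u_+|b)\le q(u_-;b)-\sigma\eta(u_-|b)\qquad\text{for all }b\in\V .
\]
Taking $b=u_R$ and then $b=u_L$, we obtain
\begin{equation}\label{onetrace}
D\le\sigma\te(v)-\tq(v)\qquad\text{for }v=u_-\text{ and for }v=u_+ .
\end{equation}

\noindent\emph{Case 1: neither trace lies in $\Pi$.} Then $\sigma=-\Lambda$, and $D\le0$ by \eqref{onetrace} and Lemma \ref{lem:ext}.

\vskip0.1cm
\noindent\emph{Case 2: $u_-=u_+=v\in\Pi$.} Either $\te(v)=0$, or $\te(v)<0$ and $\sigma=\alpha_1\ge\lambda_1(v)$. In both situations $\sigma\te(v)\le\lambda_1(v)\te(v)$. So \eqref{onetrace} and Proposition \ref{prop} give $D\le F(v,0)\le0$.

\vskip0.1cm
\noindent\emph{Case 3: $u_-\ne u_+$, and one of the traces, $v$, lies in $\Pi$ and has $\lambda_1(v)\le\sigma$.} Again $D\le F(v,0)\le0$. By (A4), this case includes every jump with $u_+\in\Pi$.

\vskip0.1cm
\noindent\emph{Case 4: $u_-\ne u_+$, $u_-\in\Pi$ and $\sigma<\lambda_1(u_-)$.} By (A5), $D=F(u_-,s)$ for some $s$, so $D\le0$ by Proposition \ref{prop}.

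\vskip0.1cm
These cases are exhaustive, and \eqref{diss} follows.

\step{Step 5: $n$-shocks.}
The function $u(t,-x)$ solves the reflected system, for which $(u_R,u_L)$ is a $1$-shock. By (A6), Steps 1 to 4 apply to it, with $a_1$ and $a_2$ exchanged, starting point $-x_0$, and $-\alpha_n$ in place of $\alpha_1$. If $-h$ is the resulting shift, then $h$ satisfies \eqref{diss} and \eqref{speedn}. It remains to take $\eps$ small enough and $\hat\lambda$ large enough for both systems. \qed

\section{Proof of Proposition \ref{prop}}\label{sec:prop}

We show that $F$ attains its maximum, that it does so at an interior point, and that this point is $(u_L,s_0)$.

\subsection{Step 1: Existence of a maximum}

For $u\in\Pi$, Lemma \ref{lem:dD} with $u_-=u$ held fixed gives
\begin{equation}\label{ds}
\partial_sF(u,s)=\dot\sigma_u(s)\,G(u,s),\qquad G(u,s):=\te(u)+\eta(u|S_u(s)).
\end{equation}
By (A3), $\dot\sigma_u<0$ and $G$ is strictly increasing in $s$. Also $G(u,0)=\te(u)\le0$. On the other hand, \eqref{quad} and Lemma \ref{lem:local} give, as long as $S_u(s)\in B$,
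\[
G(u,s)\ge\eta(u|S_u(s))-\eta(u|u_R)\ge cs^2-K\eps^2 .
\]
So for small $\eps$ there is $\bar s=O(\eps)$ such that \eqref{lax} is valid near $\Pi\times[0,\bar s]$ and $G(\cdot,\bar s)>0$ on $\Pi$. Therefore $F(u,\cdot)$ is maximal on $[0,s_u)$ exactly at the unique zero of $G(u,\cdot)$, and this zero lies in $[0,\bar s)$.

Since $F$ is continuous on the compact set $\Pi\times[0,\bar s]$, it attains its supremum over all $u\in\Pi$ and $0\le s<s_u$. Every point of maximum satisfies
\begin{equation}\label{Gzero}
G(u,s)=0,\qquad 0\le s<\bar s .
\end{equation}

\subsection{Step 2: The maximum is not on the boundary}

If we move a distance $\tau$ from $\partial\Pi$ into $\Pi$ in a suitable direction, $F(\cdot,0)$ loses at most $O(\tau^2)$. Opening a small shock then gains more than this.

\begin{lemma}\label{lem:boundary}
If $(u,s)$ is a point of maximum of $F$, then $\te(u)<0$ and $s>0$.
\end{lemma}

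\begin{proof}
By \eqref{Gzero}, $s=0$ if and only if $\te(u)=0$. Suppose that both vanish. In this proof only, constants may depend on everything except $\tau$.

Since $\te$ is convex and $\te(u_L)<0$, we have $\nabla\te(u)\ne0$. Set
\[
v=\nabla^2\eta(u)^{-1}\nabla\te(u),\qquad \beta=\nabla\te(u)\cdot v>0,\qquad u_\tau=u-\tau v .
\]
Then $\te(u_\tau)=-\beta\tau+O(\tau^2)$, so $u_\tau\in\Pi$ for small $\tau>0$. The function $F(\cdot,0)=\lambda_1\te-\tq$ is $C^2$. Using $\te(u)=0$ and \eqref{extremal},
\[
\frac{d}{d\tau}\Big|_{\tau=0}F(u_\tau,0)=\nabla\te(u)\cdot\big(f'(u)-\lambda_1(u)I\big)v=v\cdot\nabla^2\eta(u)\big(f'(u)-\lambda_1(u)I\big)v\ge0 .
\]
Hence $F(u_\tau,0)\ge F(u,0)-K\tau^2$.

For $0\le s'\le\tau^{2/3}$ we have $G(u_\tau,s')=-\beta\tau+O(\tau^{4/3})$, while $\dot\sigma_{u_\tau}(s')\le-c$ by \eqref{lax}. Integrating \eqref{ds}, we find for small $\tau$ that
\[
F(u_\tau,\tau^{2/3})\ge F(u,0)-K\tau^2+c\,\tau^{5/3}>F(u,0).
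\]
This contradicts maximality.
\end{proof}

\subsection{Step 3: The only interior critical point}

Let $(u_-,s)$ be a point of maximum, and put $u_+=S_{u_-}(s)$ and $\sigma=\sigma_{u_-}(s)$. By Lemma \ref{lem:boundary}, $u_-$ is interior to $\Pi$, so $\nabla_uF(u_-,s)=0$. The coefficient of $d\sigma$ in \eqref{dD} vanishes by \eqref{Gzero}. The matrix $f'(u_-)-\sigma I$ is invertible, because $s>0$ implies $\sigma<\lambda_1(u_-)$. Thus \eqref{dD} and \eqref{Gzero} give
\begin{equation}\label{crit}
w_+-w_R=a(w_--w_L),\qquad \eta(u_-|u_+)=-\te(u_-).
\end{equation}
We will see that the first equation makes $w_--w_L$ almost parallel to $\nabla^2\eta(d)r_1(d)$, while the two together make it almost orthogonal to $r_1(d)$.

\begin{lemma}\label{lem:rigid}
Let $\eps$ be small, $u_-\in\Pi$, $0<s\le\bar s$ and $u_+=S_{u_-}(s)$. If \eqref{crit} holds, then $u_-=u_L$ and $u_+=u_R$.
\end{lemma}

\begin{proof}
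Write $H=\nabla^2\eta(d)$, $e=r_1(d)$ and $z=w_--w_L$, so that $w_+-w_R=az$. The states $u_L,u_R,u_\pm$ are within $O(\eps)$ of $d$. On a ball of radius $O(\eps)$ about $\nabla\eta(d)$ containing $w_L,w_R,w_\pm$, the map $\nabla\eta$ has a $C^1$ inverse $U$ with $U'=H^{-1}+O(\eps)$. By \eqref{lax},
\begin{equation}\label{ell}
w_+-w_-=s\,\ell(u_-,s),\qquad w_R-w_L=s_0\,\ell(u_L,s_0),
\end{equation}
where
\[
\ell(u,s)=\int_0^1\nabla^2\eta\big(u+\theta s\,r(u,s)\big)\,r(u,s)\,d\theta .
\]
The function $\ell$ is $C^1$ near $(d,0)$ and $\ell(d,0)=He$. So both values of $\ell$ in \eqref{ell} equal $He+O(\eps)$.

\vskip0.2cm
\emph{The vector $z$ is almost parallel to $He$.} Since $U$ is Lipschitz,
\[
|s-s_0|\le|u_--u_L|+|u_+-u_R|\le Ka|z|,
\]
and therefore $\ell(u_-,s)-\ell(u_L,s_0)=O(a|z|)$. Subtracting the two relations in \eqref{ell} gives
\[
(a-1)z=(s-s_0)\,\ell(u_-,s)+O(as_0|z|).
\]
By \eqref{standing}, $as_0=s_0+(a-1)s_0\le2\eps(a-1)$. Dividing by $a-1$ and setting $\kappa=(s-s_0)/(a-1)$, we get
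\begin{equation}\label{parallel}
z=\kappa He+O\big(\eps|\kappa|+\eps|z|\big).
\end{equation}

\emph{The vector $z$ is almost orthogonal to $e$.} For $0\le\theta\le1$, let
\[
y_L(\theta)=U(w_L+\theta z),\qquad y_R(\theta)=U(w_R+\theta az),\qquad
\phi(\theta)=\eta(u_-|y_R(\theta))-a\,\eta(u_-|y_L(\theta)).
\]
The path $y_L$ joins $u_L$ to $u_-$, and $y_R$ joins $u_R$ to $u_+$. Thus $\phi(0)=-\te(u_-)$ and $\phi(1)=\eta(u_-|u_+)$, and these are equal by \eqref{crit}. Along any path $y(\theta)$ we have $\frac{d}{d\theta}\eta(u_-|y)=(y-u_-)\cdot\frac{d}{d\theta}\nabla\eta(y)$. Hence
\[
\phi'=(y_R-u_-)\cdot az-a(y_L-u_-)\cdot z=a\,z\cdot(y_R-y_L).
\]
By Rolle's theorem, $z\cdot(y_R-y_L)=0$ at some $\theta\in(0,1)$. At this $\theta$, by \eqref{ell},
\[
\nabla\eta(y_R)-\nabla\eta(y_L)=(1-\theta)(w_R-w_L)+\theta(w_+-w_-)=\mu\big(He+O(\eps)\big),
\]
where $\mu=(1-\theta)s_0+\theta s>0$. No cancellation can occur here, because $s_0$ and $s$ are both positive. Since $U'=H^{-1}+O(\eps)$, it follows that $y_R-y_L=\mu(e+O(\eps))$. Therefore
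\begin{equation}\label{orthogonal}
z\cdot e=O(\eps|z|).
\end{equation}

Take the scalar product of \eqref{parallel} with $e$. Since $e\cdot He>0$, \eqref{orthogonal} yields $|\kappa|\le K\eps(|\kappa|+|z|)$. Inserting this in \eqref{parallel} gives
\[
|\kappa|+|z|\le K\eps\big(|\kappa|+|z|\big).
\]
For $K\eps<1$ this forces $z=0$, that is, $u_-=u_L$ and $u_+=u_R$.
\end{proof}

\subsection{Conclusion}

By Step 1, $F$ has a point of maximum. By Lemma \ref{lem:boundary} this point satisfies \eqref{crit}, and by Lemma \ref{lem:rigid} it corresponds to the shock $(u_L,u_R)$. Since $D(u_L,u_R,\sigma)=0$ for every $\sigma$, the maximum of $F$ is $0$. This proves Proposition \ref{prop}, and with it Theorem \ref{thm}. \qed

\end{document}
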